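\documentstyle[preprint,aps]{revtex}
\begin{document}
\draft

\title{Anomalous Correlation Length at the Ferromagnetic End\\ of the Disordered XXZ Chain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the spin $1/2$ $XXZ$ chain in a weak Gaussian random field of variance $D$, close to the ferromagnetic point $\Delta=-1$. Dimensional analysis offers a single length, $\ell\sim D^{-1/3}$. We find that transverse correlations in the insulator reach much farther, to $\xi\sim D^{-\nu}$ with $\nu=(1+q)/[3(1-q)]$. The weak-link exponent $q$ depends on $(1+\Delta)/D^{2/3}$ and is fixed exactly by a quartic oscillator. At $\Delta=-1$ we obtain $q=1/2$, so that $\xi\sim1/D$ and the stiffness of a ring with $\ell\ll L\ll\xi$ falls as $1/L$. The exponent $\nu$ diverges at the superfluid boundary, $q=1$. The upper bounds on the stiffness and on the correlations are proved rigorously for the quantum chain, the latter after averaging over a small uniform field. The matching lower bounds are derived from a spin-wave expansion in $1/\ell$.
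\end{abstract}

\section{\bf Introduction}

Interacting bosons in one dimension provide the simplest example of a superfluid destroyed by disorder. The insulator that replaces it is the Bose glass\cite{fwgf}. Its correlation length is well understood when disorder can be added perturbatively to a Luttinger liquid. Much less is known when the disorder, although weak, exceeds the interaction energy. The subject of this paper is a regime of the second kind in which the exponents can be found exactly.

We consider the spin $1/2$ chain on a ring of even length $L$,
\begin{equation}
H=\sum_i\left(S^x_iS^x_{i+1}+S^y_iS^y_{i+1}+\Delta S^z_iS^z_{i+1}\right)+\sum_i(2h_i-B)S^z_i .
\end{equation}
The $h_i$ are independent Gaussian variables of mean zero and variance $D$, and $B$ is a uniform field. Rotating every second spin turns $H$, up to a constant, into a gas of hard-core bosons,
\begin{equation}
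H=\sum_i\Bigl[-\frac12(b_i^\dagger b_{i+1}+{\rm h.c.})+\Delta n_in_{i+1}+w_in_i\Bigr],\qquad w_i=2h_i-B-\Delta .
\label{bos}
\end{equation}
The observables are the correlation $\Gamma(r)=\langle b_0^\dagger b_r\rangle$ and the stiffness $\rho_s=L\,\partial^2E/\partial\Theta^2$ at zero boundary twist $\Theta$.

Giamarchi and Schulz\cite{gs} and Doty and Fisher\cite{df} predicted that weak disorder localizes the chain for $-1/2<\Delta<1$. The correlation length is then $D^{-1/(3-2K)}$, where $K$ is the Luttinger parameter. For $-1<\Delta<-1/2$ a superfluid survives, and Ref.~\cite{df} argued that its boundary closes as $\sqrt{D_c}\sim(1+\Delta)^{3/4}$. Runge and Zimanyi\cite{rz} supported this phase diagram by diagonalizing rings of up to 16 sites, but could not resolve the form of the boundary near $\Delta=-1$. Doggen {\it et al.}\cite{doggen} later reached several hundred sites and found that this end of the diagram is governed by weak links, whose exponent they measured numerically.

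Weak links had been studied by real-space renormalization\cite{altman} and by Pollet, Prokof'ev, Svistunov and Yao\cite{pps}. The latter authors describe a long classical flow that ends when quantum fluctuations become large, and we use this picture below. In their theory the weak-link exponent is an input. For a condensate in white noise, Vosk and Altman\cite{vosk} computed it by an approximate analytic method and numerically; see also Ref.~\cite{fws}. Published rigorous results include localization at $\Delta=0$\cite{sw} and at low energies in the ferromagnetic Ising phase\cite{ek}.

Near $\Delta=-1$ the exchange and the random field balance on the Imry--Ma length\cite{im}. We write this length and the associated scaling variable as
\begin{equation}
\ell=(8D)^{-1/3},\qquad g=2(1+\Delta)\ell^2=\frac{1+\Delta}{2D^{2/3}}\ge0 .
\end{equation}
Let $q(g)$ be the positive value of $q$ at which the lowest eigenvalue of
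\begin{equation}
{\cal K}_{q,g}=-\frac{d^2}{dz^2}+\frac{(z^2+g)^2}{4}-(1+q)z
\label{osc}
\end{equation}
on the real line vanishes. We show below that $q(g)$ increases from $q(0)=1/2$ and passes through $1$ at a point $g_c>0.56$. Our main result is that, for $g<g_c$, transverse order is lost on the scale
\begin{equation}
\xi=D^{-\nu+o(1)},\qquad \nu=\frac{1+q}{3(1-q)} .
\label{main}
\end{equation}
One half of Eq.~(\ref{main}) is contained in the following statement.

\medskip\noindent{\bf Theorem.} {\it Fix $0\le g_1<g_c$ and $q(g_1)<p<1$. There are constants $C,c,D_0>0$ such that the following holds for all $D<D_0$, $0\le g\le g_1$ and $L$.

(i) With probability at least $1-C\exp[-(L/\ell)^c]$, the ground state at every particle number obeys}
\begin{equation}
\rho_s\le C\,(L/\ell)^{1-1/p}.
\label{thm1}
\end{equation}
{\it (ii) Let $0<b\le1$ and $0<r\le L/2$. Take the ground state over all particle numbers, and average over the disorder and uniformly over $|B|\le b/\ell^2$. Then}
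\begin{equation}
\overline{\Gamma(r)}\le\frac{C}{\sqrt b}\left(\frac{\xi_p}{r}\right)^{(1-p)/2p},\qquad \xi_p=\ell^{(1+p)/(1-p)} .
\label{thm2}
\end{equation}

One may take $b=1/\ln\ell$, so that $B$ is negligible on the scale of the problem. The other half of Eq.~(\ref{main}) says that order persists for $r\ll\xi$. We derive it in a semiclassical expansion and do not claim it as a mathematical theorem.

\section{\bf Method}

The proof reduces the many-body problem to the one-particle operator
$$(Af)_i=w_if_i-\frac12(f_{i-1}+f_{i+1}).$$
Let $\psi$ be the positive normalized ground state with $N$ particles, and $E_N$ its energy. We write
$$\rho_i=\langle n_i\rangle,\qquad\rho_{ij}=\langle n_in_j\rangle,\qquad C_{ij}=\langle b_i^\dagger b_j\rangle\le\sqrt{\rho_i\rho_j}.$$
The first two steps hold for arbitrary fields and $|\Delta|\le1$.

\medskip\noindent{\bf 1)} We need two consequences of the Lee--Yang property\cite{sf}:
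\begin{equation}
2E_N\le E_{N-1}+E_{N+1},\qquad \rho_{ij}\le8\rho_i\rho_j\quad(i\ne j).
\label{ly}
\end{equation}
Associate to a state the polynomial $P(\zeta)=\sum_S\psi(S)\prod_{i\in S}\zeta_i$, where $S$ is the set of occupied sites. A polynomial is called stable if it has no zero with all variables in the open upper half plane. A linear map $T$ on polynomials of degree at most one in each of $\zeta_1,\zeta_2$ preserves stability, also in the presence of other variables, if $T[(\zeta_1+y_1)(\zeta_2+y_2)]$ is stable\cite{bb}. For the exponential of one $XXZ$ bond this expression is proportional to
$$
e^{-\tau\Delta/2}(\zeta_1\zeta_2+y_1y_2)+\cosh\frac\tau2\,(\zeta_1y_2+\zeta_2y_1)+\sinh\frac\tau2\,(\zeta_1y_1+\zeta_2y_2).
$$
For $|\Delta|\le1$ the three coefficients satisfy the triangle inequalities. The form then has a single positive eigenvalue and is stable. The fields only rescale the $\zeta_i$. By the Trotter formula, $e^{-\tau H}$ preserves stability.

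Apply $e^{-\tau H}$ to $\prod_i(1+\zeta_i)$ and set all variables equal. The result has only real zeros, so its coefficients are log-concave in $N$. Letting $\tau\to\infty$ gives the first inequality. Starting instead from the $N$th elementary symmetric polynomial shows that the polynomial $P$ of $\psi$ is stable.

Now let $\beta=\sum_i\alpha_ib_i$ with $\alpha_i\ge0$. The state $e^{t\beta}\psi$ has the polynomial $P(\zeta+t\alpha)$. Hence
$$P(\zeta+t\alpha)\,P(-1/y+s\alpha)\prod_iy_i$$
is stable in all its variables. Applying $\prod_i(\partial_{\zeta_i}+\partial_{y_i})$ and setting $\zeta=y=0$ preserves stability. It yields $\pm F(-st)$, where
$$F(u)=\sum_k\|\beta^k\psi\|^2u^k/k!^2 .$$
So $F$ has only negative zeros, which implies $\|\beta^2\psi\|^2\le2\|\beta\psi\|^4$. The choice $\beta=b_i/\sqrt{\rho_i}+b_j/\sqrt{\rho_j}$ gives the second inequality.

\medskip\noindent{\bf 2)} The main tool is an inequality in the spirit of Agmon and Hoffmann-Ostenhof\cite{agmon}. Suppose that $E_{N-1}\ge E_N$. For any weights $\gamma_i\ge0$, the function $f_i=\gamma_i\sqrt{\rho_i}$ obeys
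\begin{equation}
\langle f,Af\rangle\le\frac12\sum_{\langle ij\rangle}(\gamma_i-\gamma_j)^2\left(\sqrt{\rho_i\rho_j}+\rho_{ij}\right).
\label{agm}
\end{equation}
The sum is over bonds. The point of Eq.~(\ref{agm}) is that the interaction, which is of order one, enters only multiplied by the squared gradient of the weight.

To prove it, let $\chi>0$ be the ground state with $N-1$ particles. For any real vector $v$ in that sector,
\begin{equation}
\langle v,(H-E_{N-1})v\rangle=\frac12\sum_{\{S,S'\}}\chi(S)\chi(S')\left[\frac{v(S)}{\chi(S)}-\frac{v(S')}{\chi(S')}\right]^2,
\label{gsr}
\end{equation}
where $S$ and $S'$ differ by one hop. Take $v=v_i=b_i\psi$. Keep only the pairs $\{X\setminus i,X\setminus j\}$, where $X$ is an $N$-particle configuration containing $i$ and its neighbor $j$. Since $v_i(X\setminus j)=0$, each pair contributes
$$\frac12\psi(X)^2\,\chi(X\setminus j)/\chi(X\setminus i).$$
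The same pair occurs for $v_j$ with the ratio inverted. The arithmetic-geometric mean inequality therefore removes the unknown function $\chi$:
\begin{equation}
\sum_i\gamma_i^2\langle v_i,(H-E_N)v_i\rangle\ge\sum_{\langle ij\rangle}\gamma_i\gamma_j\rho_{ij}.
\end{equation}
On the other hand,
$$\langle v_i,(H-E_N)v_i\rangle=\langle b_i^\dagger[H,b_i]\rangle=\sum_{j=i\pm1}\Bigl(\frac12C_{ij}-\Delta\rho_{ij}\Bigr)-w_i\rho_i .$$
Using $-\Delta\le1$ we obtain
$$
\sum_i\gamma_i^2w_i\rho_i\le\sum_{\langle ij\rangle}\Bigl[(\gamma_i^2+\gamma_j^2)\Bigl(\frac12C_{ij}+\rho_{ij}\Bigr)-\gamma_i\gamma_j\rho_{ij}\Bigr].
$$
Only configurations with exactly one of $i,j$ occupied contribute to $C_{ij}$. Thus
$$C_{ij}\le\sqrt{(\rho_i-\rho_{ij})(\rho_j-\rho_{ij})}\le\sqrt{\rho_i\rho_j}-\rho_{ij}.$$
Inserting this and subtracting $\sum_{\langle ij\rangle} f_if_j$ gives Eq.~(\ref{agm}).

\medskip\noindent{\bf 3)} We turn to the one-particle problem. Put $x_i=i/\ell$ and write $4\ell h_i=W(x_i)-W(x_{i-1})$, where $W$ is a Brownian motion of variance $2$ per unit length. At $B=0$ the form $2\ell\langle f,Af\rangle$ is a discretization of
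\begin{equation}
Q[f]=\int\left(f'^2-gf^2\right)dx+\int f^2\,dW .
\end{equation}
For a positive solution of $u''=(W'-g)u$, the variable $z=u'/u$ satisfies
\begin{equation}
dz=dW-(g+z^2)\,dx .
\label{ric}
\end{equation}
Averages of $u^q=\exp(q\int z)$ over paths without a node are generated by
\begin{equation}
\partial_z^2-(g+z^2)\partial_z+qz=-e^{z^3/6+gz/2}\,{\cal K}_{q,g}\,e^{-z^3/6-gz/2}.
\label{gen}
\end{equation}
This is the origin of Eq.~(\ref{osc}). The same generator occurs in counting the equilibria of a pinned elastic line\cite{flrt}.

The lowest eigenvalue of ${\cal K}_{q,g}$ is concave and even in $1+q$, and tends to $-\infty$ with increasing $q$. It increases with $g\ge0$ and tends to $+\infty$ with $g$. It is positive at $q=0$, because ${\cal K}_{0,g}=d^\dagger d$ with $d=\partial_z+(z^2+g)/2$, and $d$ has no normalizable zero mode. So $q(g)$ is well defined, continuous, increasing and unbounded. A Gaussian trial density of mean $7/8$ and variance $3/8$ gives ${\cal K}_{1,g}$ a negative expectation at $g=0.56$. Hence $g_c>0.56$.

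\section{\bf Analysis of the Scaling Region}

\noindent{\bf Isotropic point: $g=0$}

Here the zero mode is explicit. With $s=z^3/3$, a function annihilated by Eq.~(\ref{gen}) obeys Kummer's equation
$$sf_{ss}+(2/3-s)f_s+(q/3)f=0 .$$
Put $a=-q/3$. The corresponding eigenfunction of ${\cal K}_{q,0}$ decays if $f\propto U(a,2/3,s)$ for $z>0$ and $f\propto e^sU(2/3-a,2/3,-s)$ for $z<0$. The logarithmic derivatives match at $z=0$ when
\begin{equation}
\frac{\Gamma(a+1/3)}{\Gamma(a)}=-\frac{\Gamma(1-a)}{\Gamma(2/3-a)},
\end{equation}
where $\Gamma$ is here Euler's function. This holds at $a=-1/6$. Both pieces are then positive, since $U(-1/6,2/3,s)=s^{1/3}U(1/6,4/3,s)$ and $U$ is positive when its first parameter is. We have found the ground state, and
\begin{equation}
q(0)=1/2 .
\end{equation}

There is a simple check. In the time $dt=u^2dx$ the slope $u'$ is a Brownian motion and $u^3/3$ is its integral. Integrated Brownian motion reaches a height $Y$ before changing sign with probability of order $Y^{-1/6}$\cite{mckean}. Thus $u$ reaches $R$ with probability of order $R^{-1/2}$.

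\medskip\noindent{\bf Insulating regime: $0\le g<g_c$, upper bounds}

We now prove the theorem. Fix $p_0$ with $q(g_1)<p_0<p$. Lowering $g$ or taking $B<0$ only increases $A$, so in the first two steps we set $g=g_1$ and $B=0$. Constants may depend on $g_1$, $p_0$ and $p$, but not on $D$ or $L$.

\medskip\noindent{\bf 1)} We construct a block through which the density must decay. There are $T\ge2$, $G>0$, $\eta>0$ and an event for $W$ on $[0,T]$, of probability at least $2e^{-p_0G}$, on which
\begin{equation}
Q[f]\ge\int_0^T\left[(1+\eta)a'^2f^2+\eta(f'^2+f^2)\right]dx
\label{block}
\end{equation}
for all $f$ on $[0,T]$, with no boundary condition. Here $a(x)$ is a function of the disorder with $0\le a'\le C$ and $a(T)-a(0)=G$.

Choose $g'>g_1$ with $q(g')<p_0$. Let $z$ solve Eq.~(\ref{ric}) with $g'$ and $z(0)=0$, and let $u=\exp\int_0^xz$. The operator ${\cal K}_{p_0,g'}$ has a negative eigenvalue. It keeps one, say $-\lambda$, when restricted to a large interval $(-M,M)$ with Dirichlet conditions. Let ${\cal A}$ be the event that $|z|<M$ on $[0,T]$ and $z(T)\ge1$. By the Feynman--Kac formula, the mean of $u(T)^{p_0}$ on ${\cal A}$ is at least $ce^{\lambda T}$ for large $T$.

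On ${\cal A}$ we have $|\ln u(T)|\le MT$. So for some integer $k$,
$$
{\rm Prob}\{{\cal A},\ k\le\ln u(T)<k+1\}\ge\frac{ce^{\lambda T}}{2MT+2}\,e^{-p_0(k+1)} .
$$
Put $G=k-M$. For large $T$ this probability exceeds $2e^{-p_0G}$, which also forces $G>0$.

As the weight we take the one familiar from optimal Hardy inequalities\cite{dfp},
\begin{equation}
a(x)=-\frac12\ln\Bigl[\int_x^Tu^{-2}+\frac12u(T)^{-2}\Bigr].
\end{equation}
The bound $|z|<M$ gives $0<a'\le e^{2M}$ and $a(T)-a(0)\ge k-M=G$. Also $a'(T)=1$ and $a''=-2za'+2a'^2$. The bounded function $y=z-a'$ therefore satisfies $y(0)\le0\le y(T)$ and
$$dy+(y^2+a'^2)\,dx=dW-g'dx .$$
Integration by parts gives
$$
Q[f]=\bigl[yf^2\bigr]_0^T+\int_0^T\left[(f'-yf)^2+a'^2f^2+(g'-g_1)f^2\right]dx .
$$
The boundary term is nonnegative. Since $y$ and $a'$ are bounded, Eq.~(\ref{block}) follows for small $\eta$. Finally we scale $a$ down so that its increment is exactly $G$.

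For use on the lattice we also require that $W$ vary by less than a small constant $\omega$ over every interval of length $1/\ell$ in the block. For large $\ell$ the probability is still at least $e^{-p_0G}$. We call such a block good.

\medskip\noindent{\bf 2)} A barrier consists of $m$ consecutive good blocks followed by $m$ mirror-reflected good blocks. Put $R=e^{2mG}$. A barrier occurs at a given place with probability at least $R^{-p_0}$, and it occupies $O(\ell\ln R)$ sites. We claim that whenever $E_{N-1}\ge E_N$ and $B\le0$,
\begin{equation}
\rho_i\le C/R\quad\mbox{in the two central blocks}.
\label{dens}
\end{equation}

Join the functions $a$ so that they rise from $0$ at the ends of the barrier to $mG$ at its center. In Eq.~(\ref{agm}) take $\gamma=e^{\kappa a}$ with $0<\kappa\le1$, cut off linearly to zero in the two outermost blocks. Interpolate $f$ linearly between sites, and put ${\cal N}=\int(f'^2+f^2)$.

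On each lattice cell,
$$\int f^2dW-4\ell h_if_i^2=-\int[W-W(x_{i-1})](f^2)'dx .$$
Therefore $2\ell\langle f,Af\rangle\ge Q[f]-C(\omega+1/\ell){\cal N}$.

Now multiply the right side of Eq.~(\ref{agm}) by $2\ell$. The outermost blocks contribute at most a constant, since $\rho_i\le1$. Elsewhere
$$(\gamma_i-\gamma_j)^2\sqrt{\rho_i\rho_j}=4\sinh^2[\kappa(a_i-a_j)/2]\,f_if_j .$$
The remaining blocks thus contribute at most $\kappa^2(1+\delta)\int a'^2f^2+C{\cal N}/\ell$, where $\delta$ is the largest value of $\rho_{ij}/\sqrt{\rho_i\rho_j}$ in them.

Sum Eq.~(\ref{block}) over the blocks, with $\omega$ small and $\ell$ large. We obtain ${\cal N}\le C$, and hence $\sup f\le C$, provided that
\begin{equation}
\kappa^2(1+\delta)\le1+\eta .
\end{equation}
Since $\delta\le1$ always, we may take $\kappa=1/2$. This gives $\rho_i\le Ce^{-a_i}$. By Eq.~(\ref{ly}), $\delta\le8\max\rho_i$. So $\delta\le\eta$ once a fixed number of blocks is dropped from each end. Repeating the argument on the shortened barrier with $\kappa=1$ gives Eq.~(\ref{dens}).

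A stretch of $n\ell$ sites has room for about $n/\ln n$ independent trials with $R\simeq n^{1/p}$. Because $p_0<p$, it contains such a barrier except with probability $C\exp(-n^c)$.

\medskip\noindent{\bf 3)} We bound the stiffness, with $n=L/\ell$. At fixed $N$ we may put $B=0$. By the convexity in Eq.~(\ref{ly}), either $E_{N-1}\ge E_N$ or $E_{N+1}\ge E_N$. Reversing all spins turns the second case into the first, with $h\to-h$. With the stated probability, the ring contains a barrier for $h$ and one for $-h$.

Distribute the twist over the bonds as $\Theta=\sum\Theta_{ij}$ and use $\psi$ as a trial state\cite{leggett}:
$$E(\Theta)-E(0)\le\frac12\sum_{\langle ij\rangle}\Theta_{ij}^2C_{ij}.$$
Spreading the twist evenly over the central blocks gives $\rho_s\le CL/(\ell R)$. This is Eq.~(\ref{thm1}).

\medskip\noindent{\bf 4)} We bound the correlations, with $n=r/\ell$. By spin reversal it is enough to treat $B\le0$. The overall ground state, of energy $E$, has $E_{N-1}\ge E_N$.

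Choose one barrier between $-r$ and $0$ and another between $0$ and $r$, independently of $B$. Mark the central site of each. The segment $I$ between the marked sites contains $0$ but not $r$, and has at most $2r$ sites.

Let $\sigma_i$ vanish on the marked sites and rise linearly to $1$ over a distance $\ell$. Put $\Psi=\prod_i\sigma_i^{n_i}\psi$. Equation~(\ref{dens}), together with Eq.~(\ref{gsr}) written for $\psi$, gives
\begin{equation}
\|\psi-\Psi\|^2\le\frac{C\ell}{R},\qquad
\langle\Psi,(H-E)\Psi\rangle\le\frac12\sum_{\langle ij\rangle}(\sigma_i-\sigma_j)^2C_{ij}\le\frac{C}{\ell R}.
\end{equation}

With the marked sites empty, the energy is the sum of that of $I$ and that of the rest. The sum of their ground state energies is at least $E$. Hence the excitation energy of $I$ in $\Psi$ is at most $C/(\ell R)$.

The ground state energy of the isolated segment $I$ is a concave, piecewise linear function of $B$ with at most $2r$ corners. Let $s$ be the distance from $B$ to the nearest corner. Any change in the particle number of $I$ costs at least $s$. The component of $\Psi$ with a nonoptimal number therefore has squared norm at most $C/(\ell Rs)$. The operator $b_0^\dagger b_r$ changes this number, so
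\begin{equation}
\Gamma(r)\le C\sqrt{\ell/R}+C/\sqrt{\ell Rs}.
\end{equation}

The average of $s^{-1/2}$ over the window of $B$ is at most $C\sqrt{r\ell^2/b}$. Thus
$$\overline{\Gamma(r)}\le C\sqrt{\ell^2n/(bR)}+C\exp(-n^c).$$
With $R\simeq n^{1/p}$ this is Eq.~(\ref{thm2}), and the theorem is proved.

\medskip\noindent{\bf Insulating regime: $0\le g<g_c$, persistence of order}

It remains to see that order is not lost sooner. From here on the argument is an asymptotic expansion rather than a proof. We set $B=0$; a field in the window above shifts $g$ by at most $2b$.

\medskip\noindent{\bf 1)} We first identify the small parameter. Let $\Phi$ be the product state of lowest energy $E_{\rm cl}$, with densities $\sin^2(\theta_i/2)$, and put $t_i=\tan(\theta_{i+1}/2)/\tan(\theta_i/2)$. The local energy $(H\Phi)(S)/\Phi(S)$ is quadratic in the deviations $\delta n_i$ from these densities. Its linear part vanishes by stationarity. This gives the exact decomposition
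\begin{equation}
H=E_{\rm cl}+{\cal L}+\sum_i\Bigl[\frac12\left(t_i+t_i^{-1}\right)+\Delta\Bigr]\delta n_i\,\delta n_{i+1},
\end{equation}
where ${\cal L}\ge0$ annihilates $\Phi$. The profile varies on the scale $\ell$, so the residual coupling is of order $\ell^{-2}$. A segment of length $\ell$ then acts as one spin of size of order $\ell$, and the spin-wave expansion is an expansion in $1/\ell$.

In the variable $x$ the classical energy is
$$\frac1{8\ell}\int\left[\theta'^2+\sin^2\theta\,\phi'^2+g\cos^2\theta-2W'\cos\theta\right]dx .$$
Its minimum has constant azimuth $\phi$, and $\theta''=(W'-g\cos\theta)\sin\theta$. Write $\delta\theta=v\sin\theta$ and use this equation. The quadratic Hamiltonian is
\begin{equation}
H_2=\frac1{8\ell}\int\sin^2\theta\left[\phi'^2+v'^2+(\theta'^2+g\sin^2\theta)v^2\right]dx .
\label{h2}
\end{equation}
The density conjugate to $\phi$ is $\frac12\ell v\sin^2\theta$. A stretch of $n\ell$ sites has the resistance $R_n=\int dx/\sin^2\theta$, and a ring has $\rho_s=n/(4R_n)$.

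\medskip\noindent{\bf 2)} Large resistances come from intervals $[x_1,x_2]$ on which $\theta$ stays below a small constant $\theta_0$, or symmetrically near $\pi$. There $\theta$ obeys $u''=(W'-g)u$, up to relative corrections of order $\theta_0^2$. Let $u$ be the solution with $u(x_1)=0$ and $u'(x_1)=1$. Constancy of the Wronskian gives
\begin{equation}
\int_{x_1}^{x_2}\frac{dx}{\theta^2}=\frac{u(x_2)}{\theta(x_1)\theta(x_2)} .
\end{equation}
A link of resistance $R$ thus requires $u$ to grow to order $R$ without a node.

Let $f>0$ be the zero mode of Eq.~(\ref{gen}) at $q=q(g)$. It behaves as $z^q$ for $z\to\infty$, and $u^qf(u'/u)$ is a local martingale. Stopping it when $u$ first reaches $R$, where $u'\ge0$, shows that the probability of this growth is $O(R^{-q})$. Letting $\theta_0\to0$, and recalling that the barriers constructed above attain the same exponent, we find that typically
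\begin{equation}
R_n=n^{1/q+o(1)}\quad(q<1),\qquad R_n\propto n\quad(q>1).
\label{Rn}
\end{equation}

\medskip\noindent{\bf 3)} We next bound the phase fluctuations. Let $X=\int k\phi\sin^2\theta\,dx$, where $\int k\sin^2\theta\,dx=0$, and let $F$ be the primitive of $k\sin^2\theta$ that vanishes outside the support of $k$. From Eq.~(\ref{h2}) the static susceptibility of $X$ is $4\ell\int F^2/\sin^2\theta$. Its double commutator with $H_2$ is $\ell^{-3}\int\sin^2\theta\,[k'^2+(\theta'^2+g\sin^2\theta)k^2]$. The Schwarz inequality for the spectral sum gives
\begin{equation}
\langle X^2\rangle\le\frac1\ell\left\{\int\frac{F^2}{\sin^2\theta}\;\int\sin^2\theta\left[k'^2+(\theta'^2+g\sin^2\theta)k^2\right]\right\}^{1/2}.
\end{equation}

Choose $X$ to be the difference between the mean phases of two neighboring regions of size $n$. Then $k$ is smooth and of order $1/n$, and $F$ is of order one. Hence $\langle X^2\rangle\le C\ell^{-1}\sqrt{R_n/n}$.

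The phase difference between two typical points at distance $r=n\ell$ is a sum of such terms over the scales $1,2,4,\ldots,n$. For $q<1$ the largest scale dominates, and Eq.~(\ref{Rn}) gives
\begin{equation}
\langle(\phi_0-\phi_r)^2\rangle\le\frac{n^{(1-q)/2q+o(1)}}{\ell}.
\label{var}
\end{equation}
This is small for $n\ll n_\xi=\ell^{2q/(1-q)}$, that is, for $r\ll\ell n_\xi=\ell^{(1+q)/(1-q)}$.

\medskip\noindent{\bf 4)} Anharmonic corrections on each scale are of the relative order of Eq.~(\ref{var}), so the expansion is consistent in typical regions. It fails in a rare segment of size $n_1$ enclosed by links with $R_1,R_2>\ell^2n_1$. The Josephson energies $1/(\ell R_{1,2})$ are then below the charging energy $1/(\ell^3n_1)$.

By second-order perturbation theory, such a pair acts as one link of resistance $R_1R_2/(\ell^2n_1)$. Up to logarithms, the density of pairs for which this exceeds $R$ is
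$$n_1(\ell^2n_1R)^{-q}=(n_1/n_\xi)^{1-q}R^{-q}.$$
For $n_1\ll n_\xi$ this is small compared with the density $R^{-q}$ of single links. Each further blockaded segment costs another such factor. Equation~(\ref{Rn}) is therefore unchanged.

We conclude that $\Gamma(r)$ keeps its classical value $\frac14\sin\theta(0)\sin\theta(r/\ell)$ for $r\ll\ell^{(1+q)/(1-q)}$. On rings in the same range, $\rho_s=(L/\ell)^{1-1/q+o(1)}$. These are the exponents of Eqs.~(\ref{thm2}) and (\ref{thm1}) in the limit $p\to q$, and Eq.~(\ref{main}) follows.

\medskip\noindent{\bf Superfluid regime: $g>g_c$}

Here $R_n\propto n$, so the classical stiffness is positive and the Luttinger parameter is of order $\ell$. For small $D$ it exceeds both the Giamarchi--Schulz value $3/2$ and the weak-link value $q/(q-1)$ of Ref.~\cite{pps}. According to these renormalization group criteria the chain is superfluid. The boundary is then
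\begin{equation}
\sqrt{D_c}\simeq(2g_c)^{-3/4}(1+\Delta)^{3/4},\qquad\Delta\to-1,
\end{equation}
with the power predicted in Ref.~\cite{df}. The insulating side of this statement is rigorous, by part (i) of the theorem. In particular, for small $D$ and $\Delta\ge-1$, the stiffness vanishes in the thermodynamic limit at every filling when $\sqrt D\ge0.92\,(1+\Delta)^{3/4}$.

In conclusion, the ferromagnetic end of the disordered $XXZ$ chain has two diverging lengths. The longitudinal magnetization varies on the scale $D^{-1/3}$, while the phase stays coherent up to $D^{-\nu}$. The exponent $\nu$ equals $1$ at the isotropic point and grows without bound toward the superfluid. We proved the corresponding upper bounds on the stiffness and the correlations for the spin $1/2$ chain, and showed that spin-wave theory saturates them. A rigorous lower bound is not obtained here. Nor have we removed the average over $B$ from Eq.~(\ref{thm2}), or improved that bound to the exponential decay expected beyond $\xi$.

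\end{document}
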